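\documentclass[11pt]{article}

\title{Hamiltonicity and minimum degree in random graphs:\\ one short proof for all densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\begin{document}
\maketitle

\begin{abstract}
Alon and Krivelevich proved that, whatever the edge probability $p=p(n)$, the random graph $G\sim G(n,p)$ is non-Hamiltonian with probability $(1+o(1))\Pr(\delta(G)<2)$. We give a short, self-contained proof, consisting of P\'osa's lemma, one union bound and one round of sprinkling. It gives a polynomially small error term, uniformly in $p$, and it applies to perfect matchings as well.
\end{abstract}

\section{Introduction and main results}\label{sec-intro}

A graph with a vertex of degree less than two has no Hamilton cycle, and in random graphs this is essentially the only obstruction. Following the work of P\'osa \cite{POS}, Koml\'os and Szemer\'edi \cite{KS83} and Bollob\'as \cite{B84} showed that $G(n,p)$ acquires Hamiltonicity and minimum degree two at the same threshold, $np=\log n+\log\log n$. Bollob\'as \cite{B84} and Ajtai, Koml\'os and Szemer\'edi \cite{AKS85} showed that in the random graph process the two properties are, with high probability, created by the same edge.

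Above the threshold both properties fail with probability $o(1)$, and these statements do not compare the two failure probabilities. McDiarmid and Yolov \cite{MY16} showed that their logarithms are asymptotically equal when $p\le\frac12$ and $np$ is somewhat larger than $\log n$. Alon and Krivelevich \cite{AK} then proved that the probabilities themselves are asymptotically equal, for every $p=p(n)$. Their proof, the only one we know of, distinguishes four ranges of $p$. In the first it appeals to the Koml\'os--Szemer\'edi theorem. In the other three it estimates the failure probabilities of fifteen auxiliary properties in total, and then either extracts a sparse expander, following \cite{K}, or applies the Chv\'atal--Erd\H{o}s theorem.

The purpose of this note is to replace all of this by a single short argument. We obtain their theorem in the following slightly stronger form.

\begin{thm}\label{main-thm}
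Let $0\le p\le 1$ and $G\sim G(n,p)$. As $n\to\infty$, uniformly in $p$,
\[
\Pr(G\text{ is not Hamiltonian})=\bigl(1+O(n^{-0.1})\bigr)\Pr(\delta(G)<2).
\]
\end{thm}

The proof needs no concentration inequality, no separate treatment of vertices of small degree, and no earlier theorem on Hamiltonicity. It also yields the counterpart for perfect matchings, for which a proof with error term $o(1)$ is sketched in \cite{AK}.

\begin{thm}\label{matching-thm}
Let $n$ be even, $0\le p\le 1$ and $G\sim G(n,p)$. As $n\to\infty$, uniformly in $p$,
\[
\Pr(G\text{ has no perfect matching})=\bigl(1+O(n^{-0.1})\bigr)\Pr(\delta(G)=0).
\]
\end{thm}

Section \ref{sec-defs} contains the notation and two standard lemmas, which we prove for completeness. Theorem \ref{main-thm} is proved in Section \ref{sec-proof}, and Theorem \ref{matching-thm} in Section \ref{sec-PM}.

The tools are classical. Rotations are due to P\'osa \cite{POS}, and we use them through boosters, as in \cite{K,AK}. Deleting a few random edges while sparing a longest path is the colouring argument of Fenner and Frieze \cite{FF}; see also \cite{BFF}. Counting spanning trees is the textbook route to the connectivity threshold (see \cite{FK}), minimal violating sets are familiar from verifications of Hall's condition, and connected witnesses to poor expansion also appear in \cite{A}.

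The simplification comes from how these tools are combined. The colouring argument is usually run by showing that a typical graph expands robustly enough to survive the deletion. We ask only that a longest path and \emph{two edges at each vertex} survive, which has probability bounded away from zero. The thinned graph is itself a binomial random graph, so its expansion can be read off from its own distribution.

\section{Notation, definitions and auxiliary results}\label{sec-defs}

Logarithms are natural, all implied constants are absolute, and we assume throughout that $n\ge1000$. For a vertex set $U$ in a graph, $N(U)$ is the set of vertices outside $U$ that have a neighbour in $U$.

\subsection{Graph theory}

\begin{defi}
An $n$-vertex graph is an \emph{$\alpha$-expander} if $|N(U)|\ge\alpha|U|$ for every vertex set $U$ with $|U|\le n/4$.
\end{defi}

\begin{defi}
For an $n$-vertex graph $G$, let $\ell(G)=n$ if $G$ is Hamiltonian, and otherwise let $\ell(G)$ be the number of edges in a longest path. A pair of vertices $e$ is a \emph{booster} of $G$ if $\ell(G+e)>\ell(G)$.
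\end{defi}

Note that adding edges never decreases $\ell$.

\begin{lemma}[P\'osa \cite{POS}]\label{posa}
A non-Hamiltonian $2$-expander $G$ on $n$ vertices has at least $n^2/32$ boosters.
\end{lemma}

\begin{proof}
A component has empty neighbourhood, so it has more than $n/4$ vertices. Expanding $\lfloor n/4\rfloor$ of them shows that it has at least $3\lfloor n/4\rfloor>n/2$ vertices. Thus $G$ is connected. It follows that the two ends of any longest path form a booster: joining them creates a cycle, which is either Hamiltonian or, together with an edge leaving it, gives a longer path.

Let $P$ be a longest path, starting at $x$. If $Q$ is any longest path from $x$ to a vertex $w$, then every neighbour $y$ of $w$ lies on $Q$. If $z$ is the successor of $y$ on $Q$, then $Q-yz+yw$ is a longest path from $x$ to $z$ (equal to $Q$ if $z=w$). Call this step a \emph{rotation with pivot $y$}. Let $R$ be the set of last vertices of the paths obtained from $P$ by zero or more rotations.

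Let $y\in N(R)$. Some sequence of rotations starting from $P$ uses $y$ as a pivot. Since $y\notin R$, the edges of the path at $y$ do not change before the first rotation with pivot $y$. The new last vertex produced by that rotation is therefore a neighbour of $y$ on $P$. So every vertex of $N(R)$ is adjacent on $P$ to a vertex of $R$. As $R$ contains an end of $P$, we get $|N(R)|<2|R|$, and hence $|R|>n/4$.

Thus every end of a longest path forms boosters with more than $n/4$ vertices, each of which is again an end of a longest path. This gives at least $\frac12(n/4)^2$ boosters.
\end{proof}

\subsection{Random graphs}

For $\lambda\ge0$ we write $\mathcal G(\lambda)$ for the distribution $G(n,p)$ with
\[
1-p=e^{-\lambda/n}.
\]
This covers all $0\le p<1$, and $np\le\lambda$. The union of independent samples from $\mathcal G(\lambda_1)$ and $\mathcal G(\lambda_2)$ has distribution $\mathcal G(\lambda_1+\lambda_2)$.

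\begin{lemma}\label{isolated}
If $G\sim\mathcal G(\lambda)$, then $\displaystyle \frac1{\Pr(\delta(G)=0)}\le\frac{e^{\lambda}}n+e^{\lambda/n}$.
\end{lemma}

\begin{proof}
Let $q=e^{-\lambda/n}$, and let $X$ count the isolated vertices. Then $\mu=\mathbb EX=nq^{n-1}\ge ne^{-\lambda}$ and $\mathbb EX^2=\mu+n(n-1)q^{2n-3}\le\mu+\mu^2/q$. By Cauchy--Schwarz, $1/\Pr(X>0)\le\mathbb EX^2/\mu^2\le1/\mu+1/q$.
\end{proof}

\section{Proof of main theorem}\label{sec-proof}

Call a graph \emph{bad} if it has minimum degree at least two but no Hamilton cycle. We have to show that a bad graph is much less likely than a vertex of degree less than two. There are two steps:
\begin{itemize}
\item[(i)] a random graph is very unlikely to have minimum degree at least two without being a $2$-expander;
\item[(ii)] up to a constant factor and a slight change in $\lambda$, the same bound holds for being bad.
\end{itemize}
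We state the first step also for $\alpha=1$, which is needed only in Section \ref{sec-PM}.

\begin{lemma}\label{expansion}
Let $\alpha\in\{1,2\}$, $\lambda\ge100$ and $G\sim\mathcal G(\lambda)$. Then
\[
\Pr\bigl(\delta(G)\ge\alpha\text{ and $G$ is not an $\alpha$-expander}\bigr)\le ne^{-1.5\lambda}.
\]
\end{lemma}

\begin{proof}
Suppose the event occurs, and let $U$ be a smallest set with $|N(U)|<\alpha|U|$. Put $T=U\cup N(U)$, $s=|U|$ and $t=|T|$. Then $s\le n/4$ and $s\le t<3s$, and $s\ge2$ because $\delta(G)\ge\alpha$.

The graph $G[T]$ is connected. Otherwise its components would split $U$ into smaller nonempty sets $U_i$ whose neighbourhoods partition $N(U)$, and one of these would satisfy $|N(U_i)|<\alpha|U_i|$.

So $G$ contains a spanning tree of $T$, and has no edge from $U$ to the $n-t$ vertices outside $T$. These two conditions involve disjoint sets of pairs. For given $s$ and $t$ there are $\binom nt\le(en/t)^t$ choices of $T$, then $t^{t-2}$ choices of the tree by Cayley's formula, and at most $2^t$ choices of $U$. As $np\le\lambda$, such a configuration exists with probability at most
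\[
\Bigl(\frac{en}t\Bigr)^t\,t^{t-2}\,2^t\,p^{t-1}(1-p)^{s(n-t)}\le\frac n{t^2}\,(6\lambda)^{3s}\,e^{-\lambda s(1-3s/n)}.
\]
For $2\le s\le n/4$ we have $s(1-3s/n)\ge1.5+s/5$, since the left side is concave in $s$ and the inequality holds at both ends of the interval once $n\ge120$. Summing over $t$ and $s$, the probability in the lemma is at most
\[
ne^{-1.5\lambda}\,\sum_{t\ge2}\frac1{t^2}\;\sum_{s\ge2}\Bigl((6\lambda)^3e^{-\lambda/5}\Bigr)^s\le ne^{-1.5\lambda},
\]
because $(6\lambda)^3e^{-\lambda/5}\le\frac12$ for $\lambda\ge100$.
\end{proof}

\begin{lemma}\label{thinning}
Let $\lambda\ge200$ and $G\sim\mathcal G(\lambda)$. Then $\Pr(G\text{ is bad})=O(ne^{-1.4\lambda})$.
\end{lemma}

\begin{proof}
Put $\varepsilon=48/n<0.05$, and write $G=G_1\cup G_2$, where $G_1\sim\mathcal G((1-\varepsilon)\lambda)$ and $G_2\sim\mathcal G(\varepsilon\lambda)$ are independent. For each bad graph $H$ fix a set $F(H)$ of at most $3n$ of its edges, consisting of a longest path and two edges at each vertex. We estimate in two ways the probability of the event
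\[
\mathcal E=\{G\text{ is bad and }F(G)\subseteq E(G_1)\}.
\]

First condition on $G$. Its edges belong to $G_1$ independently, each with probability
\[
\frac{1-(1-p)^{1-\varepsilon}}{p}\ge1-\varepsilon,
\]
by Bernoulli's inequality. Therefore
\begin{equation}\label{lower}
\Pr(\mathcal E)\ge(1-\varepsilon)^{3n}\Pr(G\text{ is bad}).
\end{equation}

Now expose $G_1$ first. If $\mathcal E$ occurs, then $G_1$ is bad and $\ell(G_1)=\ell(G)$, so $G_2$ contains no booster of $G_1$. By Lemma \ref{expansion}, the probability that $G_1$ is bad and not a $2$-expander is at most $ne^{-1.5(1-\varepsilon)\lambda}$. If $G_1$ is a bad $2$-expander, then by Lemma \ref{posa} it has at least $n^2/32$ boosters, and $G_2$ misses all of them with probability at most $e^{-\varepsilon\lambda n/32}=e^{-1.5\lambda}$. Therefore
\begin{equation}\label{upper}
\Pr(\mathcal E)\le ne^{-1.5(1-\varepsilon)\lambda}+e^{-1.5\lambda}\le2ne^{-1.4\lambda}.
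\end{equation}
Since $(1-\varepsilon)^{-3n}\le e^{6\varepsilon n}=O(1)$, the lemma follows from \eqref{lower} and \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
For $p=1$ both probabilities vanish, so let $G\sim\mathcal G(\lambda)$, with $n$ large. We have
\[
\Pr(G\text{ is not Hamiltonian})=\Pr(\delta(G)<2)+\Pr(G\text{ is bad})
\]
and $\Pr(\delta(G)=0)\le\Pr(\delta(G)<2)$. Hence it is enough to show that
\begin{equation}\label{ratio}
\rho:=\frac{\Pr(G\text{ is bad})}{\Pr(\delta(G)=0)}=O(n^{-0.1}).
\end{equation}
A bad graph has no isolated vertex. So if $\lambda\le0.8\log n$, then Lemma \ref{isolated} alone gives
\[
\rho\le\frac1{\Pr(\delta(G)=0)}-1\le n^{-0.2}+n^{0.8/n}-1=O(n^{-0.2}).
\]
If $\lambda>0.8\log n$, then Lemmas \ref{isolated} and \ref{thinning} give
\[
\rho=O\bigl(e^{-0.4\lambda}+ne^{-(1.4-1/n)\lambda}\bigr)=O(n^{-0.12}).\qedhere
\]
\end{proof}

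\section{Perfect matching}\label{sec-PM}

Let $n$ be even, and let $\nu(G)$ be the size of a maximum matching of $G$. Following \cite{AK}, call a pair $e$ a \emph{staple} of $G$ if $\nu(G+e)>\nu(G)$. The only further ingredient we need is the standard analogue of P\'osa's lemma (see \cite{FK}).

\begin{lemma}\label{staples}
A $1$-expander $G$ on $n$ vertices with no perfect matching has at least $n^2/32$ staples.
\end{lemma}

\begin{proof}
Let $M$ be a maximum matching missing a vertex $x$. By parity it misses another vertex $v$. Let $R$ be the set of last vertices of $M$-alternating paths of even length starting at $v$; in particular $v\in R$. For $w\in R$, switching $M$ along such a path gives a maximum matching missing both $x$ and $w$, so $xw$ is a staple.

Let $y\in N(R)$ be adjacent to $w\in R$, and let $P$ be an even alternating path from $v$ to $w$. If $y$ lies on $P$, then its distance from $v$ along $P$ is odd, so the next vertex of $P$ is its partner in $M$ and belongs to $R$. If $y$ is not on $P$, then by the maximality of $M$ it has a partner $y'$. This partner is not on $P$ either, and the path $Pyy'$ shows that $y'\in R$. So $M$ matches $N(R)$ into $R\setminus\{v\}$. Hence $|N(R)|<|R|$, and $|R|>n/4$.

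Thus every vertex missed by some maximum matching forms staples with more than $n/4$ vertices of the same kind. This gives at least $\frac12(n/4)^2$ staples.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matching-thm}]
Again we may assume $p<1$. Now call a graph $H$ \emph{bad} if it has no isolated vertex and no perfect matching, and let $F(H)$ consist of a maximum matching and one edge at each vertex. Define $G_1$, $G_2$ and $\mathcal E$ as in the proof of Lemma \ref{thinning}. Since $|F(H)|\le3n$, inequality \eqref{lower} holds. If $\mathcal E$ occurs, then $G_1$ is bad and $\nu(G_1)=\nu(G)$, so $G_2$ contains no staple of $G_1$. Hence \eqref{upper} follows from Lemma \ref{expansion} with $\alpha=1$ and Lemma \ref{staples}.

So Lemma \ref{thinning} holds for the new notion of a bad graph. The proof of \eqref{ratio} used only that lemma, Lemma \ref{isolated} and the absence of isolated vertices in bad graphs, so \eqref{ratio} holds too. This is the assertion of the theorem.
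\end{proof}

\end{document}
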